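# Short-Range Nuclear Force from Locality and Unitarity in Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nucleon-nucleon (NN) potential of lattice QCD is defined from the equal-time Bethe-Salpeter (BS) wave function. Its construction assumes that the wave functions have a dual basis, and its use assumes that the resulting kernel is short-ranged. We derive the dual basis and a short-range kernel non-perturbatively, from locality, the mass gap, elastic completeness and continuity of the on-shell S-matrix. The potential is energy independent and reproduces the wave functions in all partial waves, up to any given energy below the pion production threshold. We also construct, in closed form, a Hermitian potential with the same S-matrix and no spurious states. Both kernels can be made to fall off as $e^{-w(r)-w(r')}$ whenever $\int^\infty w(r)r^{-2}dr<\infty$. This condition is sharp: if the S-wave amplitude has the usual analyticity, particle production excludes every decay for which the integral diverges, including exponential decay.

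## 1. Introduction

A basic question in nuclear physics is why two nucleons, which are composite excitations of a relativistic field theory, should obey a Schrödinger equation with a short-range potential. Aoki, Hatsuda and Ishii [1] gave an operational answer, now known as the HAL QCD method. From the BS wave function $\psi_q$ they form $K_q=(E_q-H_0)\psi_q$, with $E_q=q^2/m$ and $H_0=-\nabla^2/m$. Assuming a dual basis $\tilde\psi_q$, they set $U=\int dq\,K_q\tilde\psi_q$ and obtain

$$(H_0+U)\psi_q=E_q\psi_q. \tag{1}$$

Later work expressed the dual basis through the inverse of a norm kernel [2,3] and extended it to inelastic channels [4]. Three points have remained open.

- The localization of $K_q$ rests on diagrams [5], or on assumed regularity of the half off-shell T-matrix [2,6]. The invertibility of the norm kernel is assumed.
- Localization of $K_q$ controls $U(\vec r,\vec r\,')$ only in $\vec r$. The derivative expansion also needs the moments in $\vec r\,'$. In the exchange with Yamazaki and Kuramashi [7,8], their finiteness is stated as an expectation [8].
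- $U$ is not Hermitian. Aoki, Iritani and Yazaki [9] hermitize it order by order, assuming that the derivative expansion converges. Okubo's transformation [10] gives Hermitian potentials, but no non-perturbative bound on their range.

We call $w$ a *weight* if it is continuous, increasing and concave on $[0,\infty)$, with $w(0)=0$ and $w(r)/\log r\to\infty$. It is *admissible* if

$$\int_1^\infty \frac{w(r)}{r^2}\,dr<\infty. \tag{2}$$

Examples are $r^\alpha$ with $0<\alpha<1$, and weights that grow as $r/\log^2 r$. Under the assumptions (A1)–(A3) stated below, we prove the following.

**I.** $K_q$ is exponentially localized in the mean square over $q$, and a bounded dual basis exists (Theorems 1 and 2).

**II.** For every admissible $w$, and every maximal energy below the inelastic threshold, Eq. (1) holds with a smooth kernel $U=O(e^{-w(r)-w(r')})$. There is also a Hermitian potential with this decay whose low-energy dynamics is unitarily equivalent to that of the field theory (Theorems 3 and 4).

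**III.** If the $^1S_0$ amplitude is analytic just above the physical region and particle production occurs, no potential with a non-admissible decay reproduces the $^1S_0$ phase shift on any interval (Theorem 5).

The closest rigorous work we know is by Dybalski and Gérard [11]. They show that a two-operator amplitude obeys a free equation with a rapidly decreasing source, but they do not turn the source into a potential. Our smooth energy filters follow an idea from quasi-adiabatic continuation [12]. The proof of Theorem 2 uses the translation representation of Lax and Phillips [13], and is related to Toeplitz-type formulas for wave operators [14].

Sec. 2 defines the wave function and proves the localization of $K$. Sec. 3 treats smooth energy cutoffs and Sec. 4 the dual basis. The potentials are constructed in Secs. 5 and 6, and their range is shown to be optimal in Sec. 7. The last section contains a summary and the limitations. No numerical simulation is reported.

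## 2. Bethe-Salpeter wave function and its source

Our first assumption is the usual description of QCD with massive quarks and without electromagnetism.

**(A1)** The proton and neutron operators are local Dirac fields in a parity-invariant Wightman theory, with conserved baryon number and charge and a mass gap $\mu>0$. Below the mass $m+\mu$, their two-point functions contain only the nucleon pole at $m$, with residues $Z_p,Z_n>0$.

In QCD, $\mu=m_\pi$. We put $W_{\rm th}=2m+\mu$ and fix $2m<W_1<W_2<W_{\rm th}$. Lengths are measured in a fixed unit, and $C,c,b,N$ denote positive constants that may change from line to line.

Let $p_\alpha,n_\beta$ be the upper components of the fields, smeared with a smooth function $s\ge0$. We take $s$ rotation invariant, even in time, and supported in $|t|,|\vec x|\le\ell$. The radius $\ell$ is arbitrary, provided the Fourier transform $\tilde s$ has no zero on the mass shell for $2\omega\le W_{\rm th}$, where $\omega=\sqrt{m^2+k^2}$. This holds for all small $\ell$.

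The four-point function at zero total momentum is

$$G_{aa'}(\vec r,\vec r\,';t)=\int d^3X\,\langle0|\,n_\beta(t,\vec X-\tfrac{\vec r}2)\,p_\alpha(t,\vec X+\tfrac{\vec r}2)\,p^\dagger_{\alpha'}(0,\tfrac{\vec r\,'}2)\,n^\dagger_{\beta'}(0,-\tfrac{\vec r\,'}2)|0\rangle,$$

with $a=(\alpha,\beta)$. Write $G=G_0+G_c$, where $G_0$ comes from $\langle pp^\dagger\rangle\langle nn^\dagger\rangle$. All other contractions vanish by the conservation laws.

By the Källén-Lehmann representation, $G_0$ is a convolution in $\vec r-\vec r\,'$ with Fourier transform

$$\zeta(2\omega)^2e^{-2i\omega t}+(\text{frequencies}\ge W_{\rm th}),\qquad \zeta(2\omega)=\sqrt{Z_pZ_n}\,\frac{\omega+m}{2\omega}\,\tilde s(\omega,k)^2. \tag{3}$$

The function $\zeta$ is positive and analytic near $[2m,W_{\rm th}]$.

**Lemma 1.** *Let $\varrho=r+r'$. The function $G_c$, and each of its derivatives, satisfies*

$$|G_c|\le C(1+|t|)^N\ \text{ always},\qquad |G_c|\le Ce^{-c\varrho}\ \text{ for }\varrho\ge b(1+|t|). \tag{4}$$

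*Proof.* We use the cluster theorem [15]. If $A(t)$ and $B$ commute for $|t|<d$, then

$$|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le e^{-\mu d}\big(\|A|0\rangle\|\,\|A^\dagger|0\rangle\|\,\|B|0\rangle\|\,\|B^\dagger|0\rangle\|\big)^{1/2}.$$

Its proof uses only the spectral supports of $\langle A(t)B\rangle$ and $\langle BA(t)\rangle$ and their agreement for $|t|<d$. It therefore applies to products of smeared fields, and also to anticommuting $A,B$.

Let $D$ be the diameter of the four spatial points, so that $D\ge\max(r,r',|\vec X|)$. The points split into two groups at distance at least $D/3$, and we may take $d=D/3-|t|-4\ell$. By temperedness the norms are at most $C(1+D+|t|)^N$.

If the groups are $\{p,p^\dagger\}$ and $\{n,n^\dagger\}$, the theorem bounds the integrand of $G_c$ directly. Otherwise each group carries a conserved charge and has zero expectation value. One of the pairs $(p,p^\dagger)$, $(n,n^\dagger)$ is then split, so the theorem bounds both the four-point function and the disconnected term.

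Thus the integrand is $O(e^{-\mu D/12})$ for $D\ge6(|t|+4\ell)$, and polynomially bounded in $t$ elsewhere. Integration over $\vec X$ gives (4). Derivatives only change the smearing function. ∎

The kernel $G$ is of positive type, being the zero-momentum Fourier component of an integrable function of positive type. Hence

$$G_{aa'}(\vec r,\vec r\,';t)=\langle\Phi_a(\vec r),e^{-iMt}\Phi_{a'}(\vec r\,')\rangle$$

in a Hilbert space $\mathcal H$ spanned by the vectors $e^{-iMt}\Phi_a(\vec r)$. This is the part of the zero-momentum $pn$ sector that couples to the two-nucleon operator, and $M\ge0$ is the total energy. The BS wave function of a state $\Psi$ is $\langle\Phi_a(\vec r),\Psi\rangle$.

We define

$$h=\frac{M^2}{4m}-m,\qquad M_0=2\sqrt{m^2-\nabla^2},\qquad E_j=\frac{k_j^2}m=\frac{W_j^2}{4m}-m .$$

On a state of relative momentum $q$, $h$ equals $E_q$ exactly. Let $\mathcal H_j$ be the spectral subspace $M\le W_j$.

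Fix an admissible weight $w$. Let $\mathcal D$ be the class of real, compactly supported functions

$$\phi(W)=\int dt\,\hat\phi(t)e^{-iWt}\quad\text{with}\quad\hat\phi(t)=O(e^{-Aw(|t|)})\ \text{ for every }A.$$

We use two classical facts [16]. First, $\mathcal D$ contains functions $0\le\phi\le1$ that equal 1 on a given compact interval and are supported in a given neighbourhood of it. Second, $\mathcal D$ is closed under products, and under multiplication by functions that are real analytic near the support.

Take such a $\phi_0$, equal to 1 on $[2m,W_{\rm th}]$ and supported where $\zeta$ is analytic and positive. Put $\xi=1-\phi_0+\phi_0/\zeta$. For $\Psi\in\mathcal H_2$ define

$$(T\Psi)_a(\vec r)=\langle\Phi_a(\vec r),\xi(M)\Psi\rangle,\qquad K=Th-H_0T. \tag{5}$$

The positive factor $\xi$ only normalizes the wave function at each energy. It drops out of Eq. (1), whose wave-packet form is $UT\Psi=K\Psi$.

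**Theorem 1.** *Under (A1) there is $\kappa>0$ such that, for every multi-index $\nu$,*

$$|\partial^\nu(K\Psi)(\vec r)|\le C_\nu e^{-\kappa r}\|\Psi\|,\qquad\Psi\in\mathcal H_2.$$

*Proof.* We have $(K\Psi)_a(\vec r)=\langle\Theta,\xi(M)\Psi\rangle$ with $\Theta=(h-H_0)\Phi_a(\vec r)$. It suffices to bound $\rho([0,W_2])$, where $\rho$ is the spectral measure of $M$ in the vector $\Theta$.

The Fourier transform of $\rho$ is a differential operator applied to $G$, evaluated at $\vec r\,'=\vec r$. This operator annihilates the first term of (3). So $G_0$ contributes a finite measure, independent of $\vec r$ and supported in $[W_{\rm th},\infty)$. The contribution of $G_c$ obeys (4).

Choose $W_*\in(W_2,W_{\rm th})$. For $r\ge1$, let $\phi_r$ be the indicator of $[-1,W_*]$ convolved with a normalized Gaussian of variance $1/r$. Then $\phi_r\ge0$ everywhere, $\phi_r\ge c$ on $[0,W_2]$, and $\phi_r\le e^{-cr}$ above $W_{\rm th}$. Also $|\hat\phi_r(t)|\le Ce^{-t^2/2r}$. Therefore

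$$c\,\rho([0,W_2])\le\int\phi_r\,d\rho\le Ce^{-cr}+C\sqrt r\,e^{-cr}+C\!\!\int_{|t|>2r/b-1}\!\!(1+|t|)^Ne^{-t^2/2r}dt.$$

The right side is exponentially small. The same argument, with the same rate, applies to $\partial^\nu\Theta$. ∎

## 3. Smooth energy cutoffs

Let $X$ map a Hilbert space into $L^2=L^2(\mathbb R^3,\mathbb C^4)$. We call $X$ *localized* if $e^{Aw(r)}X$ and $H_0^nX$ are Hilbert-Schmidt for all $A$ and $n$. We write $X\simeq X'$ if $X-X'$ is localized. An operator on $L^2$ is *short-range* if it and its adjoint are both localized.

On a unit ball one has $\sup|\partial^\nu u|\le C\|u\|_{L^2}^{1/2}\|u\|_{H^n}^{1/2}$ for large $n$. Hence an operator is short-range exactly when its kernel is smooth and

$$|\partial^\nu_{\vec r}\partial^{\nu'}_{\vec r\,'}X(\vec r,\vec r\,')|\le C_{A\nu\nu'}\,e^{-A[w(r)+w(r')]}\quad\text{for all }A,\nu,\nu'. \tag{6}$$

The following rules will be used repeatedly.

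(i) The relation $\simeq$ is preserved by right multiplication with a bounded operator.

(ii) It is preserved by left multiplication with $H_0$ or with $\phi(M_0)$, $\phi\in\mathcal D$.

(iii) If $XX^\dagger$ is short-range, then $X$ is localized.

Rule (i) is immediate, and (iii) follows by taking traces. The case $H_0$ of (ii) follows from the interpolation inequality.

For $\phi(M_0)$ we need one observation. If a function $\Gamma$ of $t$ and $\varrho$ obeys the bounds (4), then

$$\int dt\,\hat\phi(t)\,\Gamma=O(e^{-Aw(\varrho)})\quad\text{for every }A. \tag{7}$$

To see this, split the integral at $|t|=\varrho/b-1$ and use $w(\lambda x)\le\lambda w(x)$ for $\lambda\ge1$, together with $w(x)=o(x)$.

Now write $\phi(M_0)=\int dt\,\hat\phi_1(t)e^{-(1+it)M_0}$ with $\phi_1=\phi e^{W}\in\mathcal D$. The kernel of $e^{-(1+it)M_0}$ at $\vec x$ is uniformly bounded. Shifting $\vec k$ by $im\vec x/2|\vec x|$ also bounds it by $Ce^{-m|\vec x|/2+m|t|}$. By (7), the kernel of $\phi(M_0)$ is $O(e^{-Aw})$ for every $A$. Since $w$ is subadditive, (ii) follows.

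Short-range operators thus form a $*$-algebra that is stable under multiplication by $H_0$ and $\phi(M_0)$ on either side. By Theorem 1, $K$ is localized. From now on a bare $\phi$ means $\phi(M)$.

**Lemma 2.** *$T$ is bounded. For $\phi\in\mathcal D$ supported below $W_2$,*

$$T\phi T^\dagger-\phi(M_0)\ \text{ is short-range},\qquad T\phi\simeq\phi(M_0)T. \tag{8}$$

*Proof.* For $\phi\in\mathcal D$ supported below $W_{\rm th}$, define $T_\phi$ on all of $\mathcal H$ by (5), with $\xi\phi$ in place of $\xi$. The kernel of $T_\phi T_{\phi'}^\dagger$ is $\int dt\,\widehat{(\xi^2\phi\phi')}(t)\,G$.

By (3), the part $G_0$ gives exactly $(\phi\phi')(M_0)$. By (4) and (7), the part $G_c$ gives a short-range operator. In particular each $T_\phi$ is bounded.

Choose $\phi'=1$ on $[0,W_2]$, so that $T$ is the restriction of $T_{\phi'}$ to $\mathcal H_2$. This proves boundedness and the first claim. For the second, put $X=T_{\phi\phi'}-\phi(M_0)T_{\phi'}$. In $XX^\dagger$ the functions of $M_0$ cancel and a short-range operator remains. Rule (iii) completes the proof. ∎

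## 4. The dual basis

Define the out- and in-states by

$$\Omega_\pm f=\lim_{t\to\pm\infty}e^{iht}T^\dagger e^{-iH_0t}f.$$

The limits exist by Cook's argument, because $hT^\dagger-T^\dagger H_0=K^\dagger$ and $K$ is localized. They satisfy $h\Omega_\pm=\Omega_\pm H_0$, so they vanish on momenta $k>k_2$. On momenta $k<k_2$ they are isometric. This follows from (8), since a compact operator sends $e^{-iH_0t}f$ to zero as $|t|\to\infty$.

These are the Haag-Ruelle states at zero total momentum. Indeed, for $\hat f$ smooth with compact support away from $k=0$, non-stationary phase gives

$$\|(\Omega_\pm-T^\dagger)e^{-iM_0s}f\|\le\Big|\int_0^{\pm\infty}dt\,\|K^\dagger e^{-i(H_0t+M_0s)}f\|\Big|\to0\qquad(s\to\pm\infty).$$

Thus the same limits are obtained with $M,M_0$ in place of $h,H_0$.

The S-matrix $\Omega_+^\dagger\Omega_-$ acts at each $k$ as an operator $S(k)$ on $L^2(\mathbb S^2,\mathbb C^4)$, and commutes with parity. We now make two further assumptions.

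**(A2)** *Elastic completeness.* The ranges of $\Omega_+$ and $\Omega_-$ coincide. Their orthogonal complement in $\mathcal H_2$ is spanned by finitely many bound states with linearly independent wave functions.

**(A3)** *Continuity.* $S(k)-1$ is compact and norm continuous on $[0,k_2]$, and $S(0)^2=1$.

The independence in (A2) is automatic if no two bound levels share the same $J^P$, for instance if the deuteron is the only one. The reason is that an eigenvector in $\mathcal H$ with zero wave function is orthogonal to all $e^{-iMt}\Phi_a(\vec r)$, and so vanishes.

Condition (A3) holds whenever the on-shell amplitude is continuous in energy and angles. It also allows an infinite scattering length. No off-shell regularity is assumed.

**Theorem 2.** *Under (A1)–(A3) there is $c>0$ such that $\|T\Psi\|^2\ge c\|\Psi\|^2$ for all $\Psi\in\mathcal H_2$. Thus the norm kernel $T^\dagger T$ has a bounded inverse.*

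*Proof.* **Step 1: comparison with the asymptotic waves.** Put $f_\pm=\Omega_\pm^\dagger\Psi$. Let $\hat K(\vec k)\Psi$ be the Fourier transform of $K\Psi$. By Theorem 1, $\hat K(z\vec n)$ is analytic and bounded in $|{\rm Im}\,z|\le\kappa/2$, uniformly in $\vec n\in\mathbb S^2$.

Integrating $\frac d{dt}e^{iH_0t}Te^{-iht}=-ie^{iH_0t}Ke^{-iht}$ with an Abel factor gives, as a weak limit in $L^2$,

$$\widehat{T\Psi}(\vec k)-\hat f_\pm(\vec k)=\lim_{\epsilon\downarrow0}\hat K(\vec k)\,(h-k^2/m\mp i\epsilon)^{-1}\Psi. \tag{9}$$

We extend the radial momentum to the whole real line. Define maps into $L^2(\mathbb R\times\mathbb S^2,\mathbb C^4)$ by

$$(\Lambda\psi)(z,\vec n)=z\hat\psi(z\vec n),\qquad(\mathcal A\Psi)(z,\vec n)=\begin{cases}z\hat f_+(z\vec n),&z>0,\\ z\hat f_-(z\vec n),&z<0.\end{cases}$$

The map $\Lambda$ is bounded, and $\|\mathcal A\Psi\|^2=\|f_+\|^2+\|f_-\|^2$. Let $\Pi_+$ and $\Pi_-$ project onto the Hardy spaces of the upper and lower half $z$-planes. Put

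$$g(z,\vec n)=z\hat K(z\vec n)(h-z^2/m)^{-1}\Psi.$$

By (A2) we can choose $0<y<\kappa/2$ so that $h$ has no spectrum in $[-4y^2/m,0)$. We claim that for $u\in{\rm Ran}\,\Pi_-$,

$$\langle u,(\Lambda T-\mathcal A)\Psi\rangle=\int_{{\rm Im}\,z=y}dz\int d\vec n\;u(\bar z,\vec n)^\dagger g(z,\vec n). \tag{10}$$

Both sides are continuous in $u$. It is therefore enough to take $u$ rational in $z$ with $u(0)=0$, since such functions are dense.

Insert (9), with the upper sign for $z>0$ and the lower sign for $z<0$. At fixed $\epsilon$, deform the two half-lines to

$$0\to(1+i)y\to+\infty+iy,\qquad-\infty+iy\to(-1+i)y\to0.$$

No singularity is crossed, because ${\rm Im}\,z^2$ is positive in the first quadrant and negative in the second. On the new contours the resolvent is bounded by $m/|{\rm Im}\,z^2|$. The factor $z\,u(\bar z)^\dagger$ compensates this at $z=0$, so we may let $\epsilon\to0$.

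In the triangle with vertices $0$ and $(\pm1+i)y$, the resolvent is bounded by $m/|z|^2$, by the choice of $y$. The integrand is analytic there and bounded at the vertex. Replacing the two slanted sides by the horizontal one proves (10).

On the line ${\rm Im}\,z=y$ we have $|g|\le C\|\Psi\|/(1+|z|)$. Hence $\Psi\mapsto g$ is Hilbert-Schmidt. The shift $u\mapsto u(\cdot-iy)$ is a contraction on ${\rm Ran}\,\Pi_-$. We conclude that

$$\Pi_-(\Lambda T-\mathcal A)\ \text{ is compact}. \tag{11}$$

**Step 2: linear independence.** Suppose $T\Psi=0$. For real $z>k_2$, Eq. (9) gives $g=0$. The function $g$ is analytic in the strip minus $[-k_2,k_2]$ and finitely many points, which is a connected set. So $g\equiv0$.

By (10), $\Pi_-\mathcal A\Psi=0$. Thus $\mathcal A\Psi$ is a Hardy function that vanishes for $|z|>k_2$, and is therefore zero. Hence $f_\pm=0$, and (A2) gives $\Psi=0$.

**Step 3: the lower bound.** Let $(\mathcal Ru)(z,\vec n)=-u(-z,-\vec n)$. This map exchanges the two Hardy spaces. The relation $f_+=Sf_-$ and parity invariance give

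$$\mathcal A=\Sigma\mathcal R\mathcal A,\qquad\Sigma(z)=\begin{cases}S(z),&0\le z\le k_2,\\ S(-z)^{-1},&-k_2\le z\le0.\end{cases}$$

By (A3), $\Sigma-1$ is continuous with compact values. Extend it to $\mathbb R$ with these properties and with compact support.

The commutator $[\Pi_+,\Sigma]$ is then compact. Indeed, $\Sigma-1$ is a uniform limit of finite sums of terms $\gamma(z)P$, with $\gamma\in C_0^\infty$ and $P$ of finite rank. For each term the commutator has a square-integrable kernel, proportional to $P[\gamma(z)-\gamma(z')]/(z-z')$.

Consequently $\Pi_+\mathcal A=\Sigma\mathcal R\Pi_-\mathcal A+\text{compact}$. With (11) this gives

$$\mathcal A=(1+\Sigma\mathcal R)\Pi_-\Lambda T+\text{compact}.$$

The bound states span a finite-dimensional space. So there is a compact operator $\mathcal C$ with $\|\Psi\|\le C\|T\Psi\|+\|\mathcal C\Psi\|$ on $\mathcal H_2$.

If the theorem failed, there would be unit vectors $\Psi_j$ with $T\Psi_j\to0$. By Step 2 they would tend weakly to zero, so that $\mathcal C\Psi_j\to0$. This contradicts the last inequality. ∎

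## 5. The NN potential

Theorem 2 provides the dual basis $(T^\dagger T)^{-1}T^\dagger$ of Refs. [2,3]. That formula contains a sharp energy cutoff, which gives no control of the decay in $r'$. We use the non-uniqueness of the dual basis, noted in [1], to remove the sharp edge.

Choose $\sigma,\tau,\theta,\chi\in\mathcal D$, with values in $[0,1]$ and supports below $W_2$. We require $\sigma=1$ on $[0,W_1]$, and each function in the list to equal 1 on the support of the preceding one. On $\mathcal H_2$ put

$$F=\chi T^\dagger T\chi+1-\chi^2.$$

By Theorem 2, $F\ge\min(c,1)$. Define

$$L=F^{-1}\chi T^\dagger,\qquad U=KL. \tag{12}$$

**Theorem 3.** *Under (A1)–(A3), $U$ is short-range in the sense of (6), and*

$$(H_0+U)T\Psi=Th\Psi\qquad\text{for all }\Psi\in\mathcal H_1.$$

*Proof.* If $\chi\Psi=\Psi$, then $F\Psi=\chi T^\dagger T\Psi$. Hence

$$LT\Psi=\Psi. \tag{13}$$

This gives $UT\Psi=K\Psi$, which is the Schrödinger equation. Also $U$ is localized, because $K$ is. It remains to show that $U^\dagger$ is localized.

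By (8),

$$T(F-1)=(T\chi T^\dagger)T\chi-T\chi^2\simeq\chi(M_0)T\chi-T\chi^2\simeq0.$$

Therefore $T\chi(F-1)\simeq\chi(M_0)T(F-1)\simeq0$. Since $F^{-1}=1-(F-1)F^{-1}$, we obtain

$$L^\dagger=T\chi F^{-1}\simeq T\chi. \tag{14}$$

Thus $U^\dagger\simeq T\chi K^\dagger$. The adjoint of the right side is

$$K\chi T^\dagger=T(h\chi)T^\dagger-H_0T\chi T^\dagger.$$

By (8), each of these two terms equals $H_0\chi(M_0)$ up to a short-range operator. Their difference is short-range, and the proof is complete. ∎

Two consequences follow. First, all coefficients of the derivative expansion,

$$V_\nu(\vec r)=\frac1{\nu!}\int d^3r'\,U(\vec r,\vec r\,')(\vec r\,'-\vec r)^\nu,$$

are absolutely convergent and are $O(e^{-Aw(r)})$ for every $A$. This establishes the expectation of Ref. [8] for the potential (12).

Second, $F^{-1}=\lambda^{-1}\sum_j(1-F/\lambda)^j$ with $\lambda=\|F\|$, and the series converges geometrically. Inserted in (12), it expresses $U$ through $H_0$ and products of the operators $T\phi T^\dagger$. These are energy-smeared four-point functions, so no separation of individual scattering states is needed.

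## 6. Hermitian potential

The wave functions of different energies are not orthogonal. We first correct this by a short-range change of the wave function. Put

$$R=1-T\theta L,\qquad\eta=1-\chi(M_0)^2,\qquad Q_0=L^\dagger L+R^\dagger\eta R\ge0.$$

Equations (8) and (14) give

$$L^\dagger L\simeq T\chi^2T^\dagger\simeq\chi(M_0)^2,\qquad R^\dagger\simeq1-\theta(M_0),\qquad\eta T\theta\simeq T(1-\chi^2)\theta=0.$$

Since $\theta(M_0)\eta=0$, it follows that $R^\dagger\eta R\simeq\eta R\simeq\eta$. Hence $Q_0\simeq1$. As $Q_0-1$ is self-adjoint, it is short-range, and in particular compact.

Let $\Pi_0$ project onto the finite-dimensional kernel of $Q_0$. It is short-range, because it is self-adjoint and $\Pi_0=(1-Q_0)\Pi_0$. The operator $Q=Q_0+\Pi_0$ is positive with a bounded inverse. Define

$$B=Q^{1/2},\qquad Y=BT.$$

The operator $B-1=(Q-1)(B+1)^{-1}$ is localized and self-adjoint, and so short-range.

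Now let $\theta\Psi=\Psi$. Then $LT\Psi=\Psi$ and $RT\Psi=0$ by (13). Moreover $\Pi_0T\Psi=0$. Indeed, $Q_0f=0$ implies $Lf=0$, hence $\chi T^\dagger f=0$ and $\langle f,T\Psi\rangle=0$. Therefore

$$\langle Y\Psi',Y\Psi\rangle=\langle\Psi',\Psi\rangle\qquad\text{if }\theta\Psi=\Psi,\ \theta\Psi'=\Psi'. \tag{15}$$

With $R_1=1-Y\sigma Y^\dagger$, we define the Hamiltonian

$$H=E_1+Y(h-E_1)\tau Y^\dagger+R_1^\dagger\,(H_0-E_1)\big(1-\tau(M_0)\big)\,R_1. \tag{16}$$

**Theorem 4.** *Under (A1)–(A3), $V=H-H_0$ is Hermitian and short-range. The map $Y$ is isometric on $\mathcal H_1$ and satisfies $HY=Yh$ there. On the orthogonal complement of $Y\mathcal H_1$ one has $H\ge E_1$. For $k<k_1$ the S-matrix of $H$ is $S(k)$.*

Thus, below $E_1$, the Schrödinger operator $H_0+V$ has exactly the bound and scattering states of $\mathcal H$, and no others.

*Proof.* By (8), $Y\phi Y^\dagger-\phi(M_0)$ is short-range for every $\phi\in\mathcal D$ supported below $W_2$. Also $\sigma(1-\tau)=0$. Up to short-range terms, Eq. (16) is therefore

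$$E_1+(H_0-E_1)\tau(M_0)+(H_0-E_1)\big(1-\tau(M_0)\big)=H_0.$$

Hermiticity is manifest in (16).

For $\Psi\in\mathcal H_1$, Eq. (15) gives $\sigma Y^\dagger Y\Psi=\tau Y^\dagger Y\Psi=\Psi$. Hence $R_1Y\Psi=0$ and $HY\Psi=Yh\Psi$. In particular the closed subspace $Y\mathcal H_1$ reduces $H$.

If $f\perp Y\mathcal H_1$, then $Y^\dagger f$ has energies $h\ge E_1$. The second term of (16) then has a non-negative expectation value in $f$. The third term is a non-negative operator, since $1-\tau(M_0)$ vanishes where $H_0<E_1$. Thus $H\ge E_1$ on the complement.

Finally, let $f$ have momenta below $k_1$. Then $e^{-iHt}Y\Omega_\pm f=BT\sigma e^{-iht}\Omega_\pm f$. As $t\to\pm\infty$ this approaches $BT\sigma T^\dagger e^{-iH_0t}f$. That in turn approaches $e^{-iH_0t}f$, because $BT\sigma T^\dagger-\sigma(M_0)$ is compact. So $Y\Omega_\pm$ are the wave operators of $H$ on these momenta, and (15) identifies the S-matrices. ∎

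The last argument with $B$ omitted shows that the solutions of (1) also scatter with $S(k)$. Every step of the construction commutes with rotations and parity, so $U$ and $V$ have these symmetries.

## 7. Optimal range of the potential

One might expect the mass gap to allow exponential decay of $U$ in both arguments, as in the quantum mechanical discussion of Ref. [2]. We now show that it does not, even if only one phase shift is to be reproduced. Let $S_0(k)$ be the elastic S-matrix element in the $^1S_0$ channel.

**(A4)** On an interval $[a,b]\subset(0,\infty)$, $S_0$ is the boundary value of a function that is analytic in a rectangle $a<{\rm Re}\,k<b$, $0<{\rm Im}\,k<\delta$ and continuous on its closure. At some point of $[a,b]$, $|S_0|<1$.

The first part is the usual causal analyticity near the physical region [17]. The second says that the interval reaches energies where pions are produced.

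**Theorem 5.** *Assume (A4), and let $w$ be a weight for which the integral (2) diverges. Then no radial kernel with $|U_0(r,r')|\le Ce^{-w(r)-w(r')}$, Hermitian or not, has an S-matrix equal to $S_0$ on a subinterval of $[a,b]$.*

A three-dimensional potential with such decay that satisfied (1) would give a radial kernel of this kind, with weight $w/2$, upon projection on $^1S_0$. Hence condition (2) in Theorems 3 and 4 cannot be relaxed.

*Proof.* We use Beurling's quasi-analyticity theorem [18] in the following form. Let $\varphi$ be continuous on $[a,b]$. Suppose that for every large $R$ there is a function, analytic in the rectangle and continuous on its closure, that is bounded by $e^{CR}$ and approximates $\varphi$ on $[a,b]$ within $Ce^{-cw(R)}$. If the integral (2) diverges and $\varphi$ vanishes on a subinterval, then $\varphi\equiv0$.

Let $s_k(r)=\sin kr$ and $g_k(r,r')=k^{-1}\sin(kr_<)e^{ikr_>}$. The scattering solution and the S-matrix of $U_0$ are given by

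$$u_k=s_k-g_k\,mU_0u_k,\qquad S_U(k)=1-\frac{2i}k\int dr\,s_k\,mU_0u_k.$$

Write $mU_0=v\tilde Uv$ with $v=e^{-w/2}$. Then $\tilde U$ is Hilbert-Schmidt. So is $vg_kv$ for ${\rm Im}\,k\ge0$, $k\neq0$, because $|g_k|\le1/|k|$. The Jost-Pais determinant [19]

$$\Delta(k)=\det(1+vg_kv\,\tilde U)$$

is analytic for ${\rm Im}\,k>0$, continuous up to the real axis away from $0$, and tends to 1 at infinity. It is therefore nonzero for almost every real $k$.

Since $g_{-k}=g_k-(2i/k)\,s_k\otimes s_k$, the rank-one determinant formula gives

$$\Delta(-k)=S_U(k)\Delta(k) \tag{17}$$

for almost every $k>0$.

Let $\Delta_R$ be the determinant with $\tilde U$ restricted to $r,r'<R$. It is an entire function of $k$. The determinant is locally Lipschitz in trace norm, and the discarded part of $\tilde U$ has Hilbert-Schmidt norm $O(e^{-w(R)/4})$. Thus

$$|\Delta(k)-\Delta_R(k)|\le Ce^{-w(R)/4}\qquad(k\text{ real},\ a\le|k|\le b).$$

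For ${\rm Im}\,k\ge0$ and $|k|\ge a$, $\Delta_R(k)$ is bounded uniformly in $R$. The operator in $\Delta_R(-k)$ differs from that in $\Delta_R(k)$ by a rank-one term of norm at most $Ce^{2R\,{\rm Im}\,k}$. The determinant is affine in such a term. Hence

$$|\Delta_R(k)|\le Ce^{2R|{\rm Im}\,k|}\qquad(|k|\ge a).$$

Suppose now that $S_U=S_0$ on a subinterval. Beurling's theorem applies to

$$\varphi_1(k)=\Delta(-k)-S_0(k)\Delta(k),$$

with approximants obtained by replacing $\Delta$ with $\Delta_R$. By (17), $\varphi_1$ vanishes on the subinterval. It therefore vanishes on all of $[a,b]$.

This also applies when the subinterval is inelastic, so it suffices to exclude agreement on an elastic subinterval of $[a,b]$, which we take to begin below the production threshold. There $|S_0|=1$, and

$$\varphi_2(k)=|\Delta(k)|^2-|\Delta(-k)|^2$$

vanishes. Beurling's theorem applies again, with the approximants $\Delta_R(k)\overline{\Delta_R(\bar k)}-\Delta_R(-k)\overline{\Delta_R(-\bar k)}$. So $\varphi_2$ vanishes on $[a,b]$.

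Together, $\varphi_1=\varphi_2=0$ give $|S_0|=1$ almost everywhere on $[a,b]$, and then everywhere by continuity. This contradicts (A4). ∎

The requirement that $[a,b]$ begin in the elastic region is part of the hypothesis (A4) in Theorem 5. It is the case relevant to Eq. (1).

## 8. Summary and concluding remarks

We have derived the NN potential of Ref. [1] without perturbation theory and without assumptions on off-shell amplitudes. Locality and the mass gap localize the source $K$. Elastic completeness and continuity of the on-shell S-matrix give a bounded dual basis. A smooth choice of that basis gives the short-range potential (12), and Eq. (16) gives its Hermitian counterpart. For a Hermitian and a non-Hermitian kernel alike, the attainable decay rates are exactly those that satisfy (2).

The scope of these results, and the problems they leave, are as follows.

1. Assumptions (A1)–(A4) are standard properties attributed to QCD, but they have not been proved from its Lagrangian. The quenched theory simulated in Ref. [1] lacks positivity and is not covered. We have not improved the numerical results of that work.

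2. The nucleon operators are smeared over an arbitrarily small but fixed region. Our constants are not claimed to be uniform as $\ell\to0$ or $W_1\to W_{\rm th}$. The potentials depend on the operator, on $w$ and on the cutoffs, while their S-matrix below $E_1$ does not.

3. We have shown that every coefficient of the derivative expansion exists, but not that the series converges. Theorem 5 shows that convergence cannot be based on exponential decay of the exact kernel. It does not restrict approximate potentials of exponential range.

4. It would be useful to obtain finite-volume estimates for (12) and (16), and to extend the construction to coupled hyperon channels and to three nucleons.
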